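\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{etoolbox}

\newtheorem{clm}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{{}^{-}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\RS}{\textsc{Remainder System}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\one}{\mathbf{1}}
\AtEndEnvironment{proof}{\phantom{}\qed}

\begin{document}
\title{Membership is Undecidable for Circuits over Sets of Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Membership is Undecidable for Circuits over Sets of Numbers}
\institute{}
\maketitle

\begin{abstract}
A circuit over sets of natural numbers starts from singletons and combines them by union, intersection, complement, elementwise addition and elementwise multiplication. The membership problem asks whether a given number lies in the set computed by a given circuit. McKenzie and Wagner asked in 2003 whether this problem is decidable. We show that it is not.

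First, we study systems of linear equations and remainder conditions. Such a condition says that some number, or that no number, below a bound satisfies certain congruences. We prove that these systems express all Diophantine equations.

Then we store the unknowns of a system in one integer and check its constraints by independent subcircuits. This resembles a construction of Jansen, Klein and Lassota for $2$-stage stochastic integer programs. Undecidability persists for formulas without union and intersection, so the membership problem for a set of operations is undecidable exactly if the set contains complement, addition and multiplication. We also determine the many-one degree of the problem, and we show that over the integers it is equivalent to true first-order arithmetic.

\keywords{Integer Circuits, Membership Problem, Undecidability, Chinese Remaindering, Hilbert's Tenth Problem}
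\end{abstract}

\section{Introduction}
Evaluating a circuit is one of the basic tasks of complexity theory. We study it for circuits whose wires carry subsets of $\N=\{0,1,2,\dots\}$. Formally, a \emph{circuit} is a finite directed acyclic multigraph with a designated output gate. An input gate is labeled with a number $a\in\N$ and computes $\{a\}$. Every other gate applies one of the operations
\begin{gather*}
A\cup B,\qquad A\cap B,\qquad \overline{A}=\N\setminus A,\\
A+B=\{a+b\mid a\in A,\ b\in B\},\qquad A\times B=\{ab\mid a\in A,\ b\in B\}
\end{gather*}
to the sets computed by its predecessors. A \emph{formula} is a circuit in which each gate has at most one outgoing wire. For $\mathcal O\subseteq\{\cup,\cap,\co,+,\times\}$, the \emph{membership problem} $\MC(\mathcal O)$ asks whether a given number belongs to the output of a given circuit with operations from $\mathcal O$. We abbreviate $\{c\}\times A$ by $cA$ and $A+\{c\}$ by $A+c$. Products bind more strongly than sums.

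Small circuits already describe intricate sets. With $Y=\overline{\{0\}\cup\{1\}}$, the set of primes is $\Pi=Y\cap\overline{Y\times Y}$, and $G=2Y\cap\overline{\Pi+\Pi}$ is the set of counterexamples to Goldbach's conjecture. The product $\{0\}\times G$ contains $0$ if and only if $G$ is not empty. So the conjecture is a single instance of the membership problem~\cite{MW}.

McKenzie and Wagner~\cite{MW} proved that $\MC(\cup,\cap,+,\times)$ is NEXPTIME-complete and that $\MC(\cup,\cap,\co,+)$ and $\MC(\cup,\cap,\co,\times)$ are PSPACE-complete. They left open whether the problem with all five operations is decidable. Gla{\ss}er et al.~\cite{GHRTW} showed that an oracle for the halting problem suffices to solve it, and Barth et al.~\cite{BBDGMT} related it to the corresponding emptiness problem. To the best of our knowledge, NEXPTIME-hardness has remained the strongest lower bound. We settle the question by proving undecidability.

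The obstacle to a reduction from Hilbert's tenth problem is that circuits have no variables. The set $A\times A$ contains all products of two elements of $A$, not only the squares. An intersection does force its two branches to agree, but only on a single number.

The same bottleneck occurs in $2$-stage stochastic integer programs with one first-stage variable. Jansen, Klein and Lassota~\cite{JKL} overcome it by letting the remainders of this variable carry the information. They turn the quadratic congruences of Manders and Adleman~\cite{MA} into the question whether some $z$ with $0<z\le\zeta$ satisfies $z\bmod q_i\in\{x_i,y_i\}$ for all $i$. Each block of their program checks one remainder with a private quotient. In our notation, the numbers $z$ in question form the set
\begin{equation*}
\{1,\dots,\zeta\}\cap\bigcap_i\big(q_i\N+\{x_i,y_i\}\big),
\end{equation*}
so their construction is a circuit. Ours resembles it in two respects, although we use none of its theorems. One is the layout of a shared integer and independent blocks. The other is that congruences together with a size bound can carry a quadratic condition.

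For undecidability, the moduli and the bound have to become unknowns. We achieve this by moving them into the exponents of a prime $p$. A congruence modulo $d$ between exponents is then tested by a division by $p^d+1$. The search for $z\le\zeta$ becomes the search for a power of $p$ that divides the shared integer. Each of these is done by one multiplication gate.

We rely on two classical results.

\begin{proposition}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat}]\label{p:dprm}
For every recursively enumerable set $W\subseteq\N$ there are polynomials $F,G\in\N[x_1,\dots,x_n]$ such that $\kappa\in W$ if and only if $F=G$ has a solution in $\N^n$ with $x_1=\kappa$.
\end{proposition}

\begin{proposition}[Dirichlet; see \cite{IR}]\label{p:dirichlet}
If $u$ and $\ell$ are coprime positive integers, then infinitely many primes are congruent to $u$ modulo $\ell$.
\end{proposition}

\paragraph*{Summary of Results}
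\begin{itemize}
\item We introduce the \RS{} problem, whose constraints are linear equations, bounded remainder conditions and negations of the latter. Every Diophantine equation can be written as such a system (Theorem~\ref{t:system}).

\item A circuit can compute an encoded copy of the solution set of any such system (Theorem~\ref{t:circuit}). Hence membership, emptiness and equivalence are undecidable, already for circuits with three complement gates (Corollary~\ref{c:three}).

\item Union and intersection are not needed. Membership is undecidable for one fixed formula over $\{\co,+,\times\}$ in which only the label of one input gate varies (Theorem~\ref{t:plain}). Thus $\MC(\mathcal O)$ is undecidable if and only if $\{\co,+,\times\}\subseteq\mathcal O$ (Corollary~\ref{c:class}).

\item In all undecidable cases, the problem is many-one complete for the sets that are truth-table reducible to the halting problem (Theorem~\ref{t:degree}). For circuits over subsets of $\Z$, where Travers~\cite{Travers} left decidability open, membership is many-one equivalent to the first-order theory of $(\N,+,\cdot)$ (Theorem~\ref{t:Z}).
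\end{itemize}

\paragraph*{Further Related Work}
Expressions over sets of numbers go back to Stockmeyer and Meyer~\cite{SM}, who studied them without multiplication. Yang~\cite{Yang} proved that $\MC(\cup,+,\times)$ is PSPACE-complete. Pratt-Hartmann and D\"untsch~\cite{PD} investigated which functions the circuits can define.

Undecidability was known for other models and other questions. If input gates may be existentially quantified variables, Diophantine equations can be written down directly~\cite{GRTW}. Dose~\cite{Dose} proved undecidability of a balance problem, which counts the elements of the output. Je\.z and Okhotin~\cite{JO} proved it for recursive systems of equations over sets of numbers. They manipulate positional notation by sums and intersections, and we use that idea as well. The membership problem offers no variables, no counting and no recursion.

Our arithmetic has classical roots, too. Robinson~\cite{Rob} defined multiplication through least common multiples, and Woods~\cite{Woods} defined it from addition and coprimality. These are first-order definitions, whereas the existential theory of addition and divisibility is decidable~\cite{Bel,Lip}. Checking a product modulo a number that is known to exceed it is a standard device. Gambhir~\cite{Gam} recently used it for word equations with length constraints.

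\paragraph*{Structure of this Paper}
In Section~\ref{s:system} we define the \RS{} problem and reduce Diophantine equations to it. Section~\ref{s:circuit} translates remainder systems into circuits. Section~\ref{s:main} combines the two steps, removes unions and intersections, and determines the degrees of unsolvability.

\section{Undecidability of the \RS{} Problem}\label{s:system}
For $t,r,s,s'\in\N$, let $\Rem(t,r,s,s')$ be the statement that there are $z\in\N$ and integers $d,d'\ge2$ with
\begin{align*}
&z\le\min\{t,r,s,s'\},\\
&z\equiv r\equiv s \pmod{d},\\
&z\equiv r\equiv s' \pmod{d'}.
\end{align*}
A \emph{remainder system} in the unknowns $x_1,\dots,x_k$ is a finite conjunction of constraints of the forms
\begin{gather*}
x_i=\kappa\quad(\kappa\in\N),\qquad x_i+x_j=x_l,\\
\Rem(x_t,x_r,x_s,x_{s'}),\qquad \neg\Rem(x_t,x_r,x_s,x_{s'}).
\end{gather*}
The indices within a constraint need not be distinct. The \RS{} problem asks whether such a system has a solution in $\N^k$.

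The task of this section is to express multiplication. A remainder condition does not name its moduli. It only requires that $d$ divides $s-r$ and that $d'$ divides $s'-r$. This determines the moduli when the two differences are primes. We therefore proceed in three steps.
\begin{itemize}
\item A number $q\ge2$ is prime if no smaller positive number shares a factor with it.
\item The product of two distinct primes is their least positive common multiple.
\item Modulo a large prime, arbitrary factors can be replaced by primes.
\end{itemize}

\begin{theorem}\label{t:system}
Given $F,G\in\N[x_1,\dots,x_n]$, one can compute a remainder system in unknowns $x_1,\dots,x_k$ with $k\ge n$ whose solutions, projected to the first $n$ coordinates, are exactly the solutions of $F=G$ in $\N^n$. In particular, the \RS{} problem is undecidable.
\end{theorem}
\begin{proof}
Call a relation on $\N$ \emph{expressible} if it is a projection of the solution set of a remainder system. Expressible relations are closed under conjunction and existential quantification. Linear equations and inequalities are expressible with the help of auxiliary unknowns.

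\medskip\noindent\textit{Transformation:}
Write $F$ and $G$ as terms built from unknowns and constants by addition and multiplication. Introduce an unknown for each subterm together with the constraint that defines its value, and equate the unknowns for $F$ and $G$. Replace each constraint that defines a product by a copy, with fresh auxiliary unknowns, of the fixed system from Claim~\ref{cl:mult} below.

\medskip\noindent\textit{Correctness:}
We only have to provide this system. We use two special cases of the remainder condition. First, $\Rem(0,r,q,q)$ says that $r$ and $q$ have a common divisor $d\ge2$. So for every prime $q$ and every $r\in\N$,
\begin{equation}\label{e:div}
\Rem(0,r,q,q)\iff q\mid r .
\end{equation}
Second, define the expressible relation
\begin{equation*}
\Low(y,q,q')\;:\Longleftrightarrow\; y\ge2\ \wedge\ \neg\Rem(y-2,\;y-1,\;y-1+q,\;y-1+q').
\end{equation*}
Here $z$ ranges over $0,\dots,y-2$, so $y-1-z$ ranges over $1,\dots,y-1$. The congruences state that $d$ divides both $y-1-z$ and $q$, and that $d'$ divides both $y-1-z$ and $q'$. Hence $\Low(y,q,q')$ holds if and only if $y\ge2$ and no number in $\{1,\dots,y-1\}$ shares a prime factor with $q$ and also one with $q'$.

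\begin{clm}\label{cl:prime}
The set of primes is expressible.
\end{clm}
\begin{proof}
The condition $\Low(q,q,q)$ says that $q\ge2$ and that $1,\dots,q-1$ are all coprime to $q$. This holds exactly for the primes.
\end{proof}

\begin{clm}\label{cl:primeprod}
The relation ``$q<q'$ are primes and $y=qq'$'' is expressible.
\end{clm}
\begin{proof}
By Claim~\ref{cl:prime} and~\eqref{e:div}, we can require that $q<q'$ are primes, that both divide $y$, and that $\Low(y,q,q')$ holds. This says that $y$ is the least positive number congruent to $0$ modulo both primes. By the Chinese Remainder Theorem, that number is $qq'$.
\end{proof}

\begin{clm}\label{cl:mult}
The relation $w=uv$ on $\N^3$ is expressible.
\end{clm}
\begin{proof}
The equation is equivalent to $w+u+v+1=(u+1)(v+1)$, so it suffices to treat $u,v\ge1$. We require primes $q_1<q_2$, primes $q_3<q_4$ and a prime $\ell$ such that
\begin{gather}
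u\le q_1,\qquad v\le q_2,\qquad q_1q_2<\ell,\qquad w<\ell,\label{e:size}\\
q_3-u,\quad q_4-v,\quad q_3q_4-w\quad\text{are non-negative multiples of }\ell.\label{e:cong}
\end{gather}
These conditions are expressible by~\eqref{e:div} and the previous two claims.

Suppose they hold. Then $w\equiv q_3q_4\equiv uv\pmod\ell$ by~\eqref{e:cong}. By~\eqref{e:size}, both $w$ and $uv$ lie in $\{0,\dots,\ell-1\}$. Thus $w=uv$.

Conversely, let $w=uv$. Choose primes $q_1<q_2$ and $\ell$ that satisfy~\eqref{e:size}. As $1\le u,v<\ell$, both $u$ and $v$ are coprime to $\ell$. Proposition~\ref{p:dirichlet} gives primes $q_3,q_4$ with $\ell<q_3<q_4$, $q_3\equiv u$ and $q_4\equiv v\pmod\ell$. They satisfy~\eqref{e:cong}.
\end{proof}

So every solution of the constructed system assigns the correct value to each subterm, and every solution of $F=G$ extends to a solution of the system.

\medskip\noindent\textit{Running time:}
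Each subterm contributes a constant number of constraints, so the transformation is computable. Undecidability now follows from Proposition~\ref{p:dprm}.
\end{proof}

\section{Reduction from the \RS{} Problem}\label{s:circuit}
We now translate a remainder system in $k\ge1$ unknowns into a circuit. Write $[k]=\{1,\dots,k\}$ and fix a prime $p>16^{k+1}$. The \emph{code} of $a\in\N^k$ is
\begin{equation*}
\enc(a)=8+\sum_{h=1}^{k}16^h\,p^{2a_h}.
\end{equation*}
In base $p$, the $h$th unknown is a marker $16^h$ placed at position $2a_h$.

The circuit has one block for each constraint. A block guesses the positions of the markers, subtracts almost all of each marker, and tests what is left. It may guess wrong positions. The next lemma shows that the resulting errors cannot cancel each other, even modulo $p^d$ or $p^d+1$. For $f\in\Z[X]$, let $\|f\|$ be the sum of the absolute values of its coefficients.

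\begin{lemma}\label{l:sep}
Let $f_0,\dots,f_k\in\Z[X]$ satisfy $\|f_h\|\le15$, and let $\sigma=\sum_{h=0}^k16^hf_h(p)$.
\begin{enumerate}
\item[(a)] Let $d\ge1$ and $\varepsilon\in\{0,1\}$. If $p^d+\varepsilon$ divides $\sigma$, then $X^d+\varepsilon$ divides every $f_h$.
\item[(b)] If $\sigma=0$, then every $f_h$ is the zero polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following fact twice. If $\sum_i c_iB^i=0$ for integers $B\ge2$ and $|c_i|<B$, then all $c_i$ vanish, because the first non-zero one would be divisible by $B$.

For (a), let $g_h$ be the remainder of $f_h$ modulo $X^d+\varepsilon$. Each monomial reduces to zero or, up to sign, to a monomial of degree less than $d$. Hence $\|g_h\|\le15$. The polynomial $g=\sum_h16^hg_h$ has degree less than $d$, and its coefficients have absolute value at most $16^{k+1}-1\le p-1$. Therefore $|g(p)|\le p^d-1$. On the other hand, $g(p)\equiv\sigma\equiv0$ modulo $p^d+\varepsilon$, so $g(p)=0$. The fact with $B=p$ gives $g=0$. The fact with $B=16$, applied to each coefficient of $g$, gives $g_h=0$ for all $h$.

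For (b), apply (a) with $\varepsilon=0$ and $d$ larger than all degrees.
\end{proof}

In particular, part (b) shows that $\enc$ is injective.

\begin{theorem}\label{t:circuit}
Given a remainder system $\Phi$, one can compute a circuit with at most three complement gates whose output is
\begin{equation*}
E_\Phi=\{\enc(a)\mid a\in\N^k\text{ is a solution of }\Phi\}.
\end{equation*}
\end{theorem}
\begin{proof}
\textit{Transformation:}
We start with the sets
\begin{align*}
\N&=\overline{\{0\}}\cup\{0\}, & U&=p\N+\{2,3,\dots,p-1,\,p+1\},\\
P&=\overline{U\times\N}, & Q&=p^2P+1.
\end{align*}
The set $U$ consists of the numbers $\ge2$ that are not divisible by $p$. So $U\times\N$ consists of $0$ and the positive numbers with a prime factor other than $p$. Thus $P=\{p^b\mid b\in\N\}$ and $Q=\{p^d+1\mid d\ge2\}$.

Let $\one_i\in\N^k$ be the $i$th unit vector. For $J\subseteq[k]$ and $w\in\{0,\dots,7\}^k$ put
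\begin{equation*}
R(J,w)=\sum_{h\in J}(16^h-w_h)P ,
\end{equation*}
where the empty sum is $\{0\}$. Its elements are the numbers $\sum_{h\in J}(16^h-w_h)p^{b_h}$ with arbitrary $b_h\in\N$. Further, let
\begin{equation*}
C_1=8+R([k],0),\qquad C_2=8+\sum_{h=1}^k16^h+(p+1)\N .
\end{equation*}
We assign a block $S$ to each constraint. For $x_i=\kappa$ it is
\begin{equation}\label{e:const}
S=8+\{p^{2\kappa}\}+R([k],\one_i).
\end{equation}
For $x_i+x_j=x_l$ it is
\begin{equation}\label{e:add}
S=(P+4)\times(P+2)+R([k],\,\one_l+2\cdot\one_i+4\cdot\one_j).
\end{equation}
The constraint $\Rem(x_t,x_r,x_s,x_{s'})$ and its negation get the same block. With $I=\{t,r,s,s'\}$ and $J=[k]\setminus I$, it is given by
\begin{align}
T&=Q\times\N+R(I,\one_r+\one_s),\notag\\
T'&=Q\times\N+R(I,\one_r+\one_{s'}),\notag\\
S&=8+P\times\big((T\cap T')+2\big)+R(J,0).\label{e:rem}
\end{align}
Let $\mathcal S^-$ contain the blocks of the negated remainder conditions, and let $\mathcal S^+$ contain the blocks of all other constraints. The output of the circuit is
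\begin{equation}\label{e:out}
C_1\cap C_2\cap\bigcap_{S\in\mathcal S^+}S\;\cap\;\overline{\bigcup_{S\in\mathcal S^-}S},
\end{equation}
where a part is omitted if its family is empty.

\medskip\noindent\textit{Instance size:}
All blocks share the gates for $\N$ and $P$. So there is one complement gate for $\N$, one for $P$, and at most one in~\eqref{e:out}. Each block needs $O(k)$ further gates.

\medskip\noindent\textit{Correctness:}
We show that $C_1\cap C_2$ is the set of all codes and that each block contains the intended codes. It does not matter which other numbers a block contains.

\begin{clm}\label{cl:codes}
$C_1\cap C_2=\{\enc(a)\mid a\in\N^k\}$.
\end{clm}
\begin{proof}
Every code lies in $C_1$. It also lies in $C_2$, since $p^{2a_h}-1$ is a non-negative multiple of $p+1$. Conversely, suppose that $8+\sum_h16^hp^{b_h}$ lies in $C_2$. Then $p+1$ divides $\sum_h16^h(p^{b_h}-1)$. By Lemma~\ref{l:sep}(a), $X+1$ divides each $X^{b_h}-1$. So each $b_h$ is even.
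\end{proof}

\begin{clm}\label{cl:linear}
The code $\enc(a)$ lies in the block~\eqref{e:const} if and only if $a_i=\kappa$. It lies in the block~\eqref{e:add} if and only if $a_i+a_j=a_l$.
\end{clm}
\begin{proof}
Note that $(p^u+4)(p^v+2)=p^{u+v}+2p^u+4p^v+8$. Hence, for both blocks, membership means that
\begin{equation}\label{e:lin}
f_0(p)+\sum_{h=1}^k16^h\big(p^{2a_h}-p^{b_h}\big)=0
\end{equation}
for some $b_1,\dots,b_k,u,v\in\N$, where
\begin{align*}
f_0&=X^{b_i}-X^{2\kappa}&&\text{for~\eqref{e:const}},\\
f_0&=(X^{b_l}-X^{u+v})+2(X^{b_i}-X^u)+4(X^{b_j}-X^v)&&\text{for~\eqref{e:add}}.
\end{align*}

$\Rightarrow$ We have $\|f_0\|\le14$. So Lemma~\ref{l:sep}(b) yields $f_0=0$ and $b_h=2a_h$ for all $h$. For~\eqref{e:const} this gives $a_i=\kappa$. For~\eqref{e:add}, reducing $f_0$ modulo $2$ gives $b_l=u+v$. Reducing it modulo $4$ then gives $b_i=u$, and finally $b_j=v$ follows. Thus $a_i+a_j=a_l$.

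$\Leftarrow$ Choose $b_h=2a_h$ for all $h$. For~\eqref{e:add}, also choose $u=2a_i$ and $v=2a_j$. Then $f_0=0$, and~\eqref{e:lin} holds.
\end{proof}

\begin{clm}\label{cl:rem}
The code $\enc(a)$ lies in the block~\eqref{e:rem} if and only if $\Rem(a_t,a_r,a_s,a_{s'})$ holds.
\end{clm}
\begin{proof}
Let $w=\one_r+\one_s$.

$\Rightarrow$ There are $e\in\N$, $n\in T\cap T'$ and $b_h\in\N$ for $h\in J$ such that
\begin{equation}\label{e:shift}
\sum_{h\in I}16^hp^{2a_h}+\sum_{h\in J}16^h\big(p^{2a_h}-p^{b_h}\big)=p^e(n+2).
\end{equation}
We show that $z=e/2$ is a witness for the remainder condition.

We begin with the bound. If $e\ge1$, apply Lemma~\ref{l:sep}(a) to the left-hand side of~\eqref{e:shift} with the modulus $p^e$. It shows that $X^e$ divides $X^{2a_h}$ for all $h\in I$. Hence $e\le2a_h$ for all $h\in I$, which is also true if $e=0$.

Next, since $n\in T$, we can write
\begin{equation*}
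n=(p^d+1)\lambda+\sum_{h\in I}(16^h-w_h)\,p^{b_h-e}
\end{equation*}
with an integer $\lambda$, some $d\ge2$, and $b_h\ge e$ for $h\in I$. Inserting this into~\eqref{e:shift} gives
\begin{equation*}
\big(p^{b_r}+p^{b_s}-2p^e\big)+\sum_{h=1}^k16^h\big(p^{2a_h}-p^{b_h}\big)=p^e(p^d+1)\lambda .
\end{equation*}
By Lemma~\ref{l:sep}(a), the polynomial $X^d+1$ divides $X^{b_r}+X^{b_s}-2X^e$ and every $X^{2a_h}-X^{b_h}$. Let $\omega$ be a primitive complex root of unity of order $2d$. Then $\omega^d+1=0$, and evaluating these polynomials at $\omega$ yields
\begin{equation*}
\omega^{2a_r}+\omega^{2a_s}=2\omega^e .
\end{equation*}
All three powers have absolute value $1$, so they are equal. Thus $e\equiv2a_r\equiv2a_s\pmod{2d}$. It follows that $z=e/2$ is an integer with $z\equiv a_r\equiv a_s\pmod d$. The same argument for $n\in T'$, with the same $e$, gives some $d'\ge2$ with $z\equiv a_r\equiv a_{s'}\pmod{d'}$.

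$\Leftarrow$ Let $z,d,d'$ be witnesses for the remainder condition. As $z\le a_h$ for all $h\in I$, we can define the natural number $n=\sum_{h\in I}16^hp^{2(a_h-z)}-2$. Then
\begin{equation*}
\enc(a)=8+p^{2z}(n+2)+\sum_{h\in J}16^hp^{2a_h},
\end{equation*}
so it remains to show $n\in T\cap T'$. We have
\begin{equation*}
n=\big(p^{2(a_r-z)}-1\big)+\big(p^{2(a_s-z)}-1\big)+\sum_{h\in I}(16^h-w_h)\,p^{2(a_h-z)}.
\end{equation*}
Since $d$ divides $a_r-z$ and $a_s-z$, the first two summands are non-negative multiples of $p^{2d}-1$ and therefore of $p^d+1$. Hence $n\in T$. Using $s'$ and $d'$ in place of $s$ and $d$ gives $n\in T'$.
\end{proof}

By Claims~\ref{cl:codes} to~\ref{cl:rem}, the set~\eqref{e:out} equals $E_\Phi$.

\medskip\noindent\textit{Running time:}
Only computability matters here. The prime $p$ can be found by trial division, and all gates and labels are given explicitly above.
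\end{proof}

\section{Undecidability of the Membership Problem}\label{s:main}
Combining the two reductions answers the question of McKenzie and Wagner.

\begin{corollary}\label{c:three}
The problem $\MC(\cup,\cap,\co,+,\times)$ is undecidable. It is also undecidable whether a circuit computes the empty set and whether two circuits compute the same set. All three statements hold for circuits with at most three complement gates.
\end{corollary}
\begin{proof}
A remainder system $\Phi$ is solvable if and only if $E_\Phi\ne\emptyset$. This is equivalent to $0\in\{0\}\times E_\Phi$, and also to $E_\Phi\neq\{0\}\cap\{1\}$. Now apply Theorems~\ref{t:system} and~\ref{t:circuit}.
\end{proof}

For our main theorem we remove the union and intersection gates. Call a set \emph{plain} if a circuit over $\{\co,+,\times\}$ computes it. The sets
\begin{equation*}
\{0,1\}=\overline{\overline{\{0\}}+1},\qquad \N=\{0,1\}\times\overline{\{0\}},\qquad U=\overline{p\N+(p-2)}+2
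\end{equation*}
are plain, and hence so are $P$ and $Q$. In place of an intersection, we compute its image under an affine map.

\begin{lemma}\label{l:cap}
For $m\ge2$ and $A_1,\dots,A_m\subseteq\N$ we have
\begin{equation*}
3m\,(A_1\cap\dots\cap A_m)+(2m+1)=\overline{\sum_{i=1}^m\{0,1\}\times\big(m\,\overline{3A_i+2}+1\big)} .
\end{equation*}
In particular, the left-hand side is plain if all $A_i$ are plain.
\end{lemma}
\begin{proof}
Let $B_i=\overline{3A_i+2}$. Each $B_i$ contains $3\N+\{0,1\}$, so any sum of two or more of these sets equals $\N$. The $i$th summand on the right is $\{0\}\cup(mB_i+1)$. We sort the elements of the sum by the number $c$ of summands that contribute a non-zero element.

For $c=0$ we obtain $0$. For each $c\in\{2,\dots,m\}$ we obtain all of $m\N+c$. Together these are exactly the numbers not congruent to $1$ modulo $m$. For $c=1$ we obtain the numbers $mb+1$ with $b\in B_1\cup\dots\cup B_m$. So the complement of the sum consists of the numbers $mb+1$ with $b\in3(A_1\cap\dots\cap A_m)+2$.
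\end{proof}

\begin{theorem}\label{t:plain}
For every recursively enumerable set $W\subseteq\N$ there are a prime $p$ and a formula over $\{\co,+,\times\}$ with one marked input gate such that the following holds for all $\kappa\in\N$. If the marked gate is labeled with $p^{2\kappa}$, then the formula computes $\{0\}$ if $\kappa\in W$, and $\emptyset$ otherwise.
\end{theorem}
\begin{proof}
Take $F$ and $G$ from Proposition~\ref{p:dprm} and apply Theorem~\ref{t:system}. Let $\Phi_\kappa$ be the resulting system together with the constraint $x_1=\kappa$. It is solvable if and only if $\kappa\in W$. The number $k$ of unknowns and the prime $p$ do not depend on $\kappa$.

Consider the sets from the proof of Theorem~\ref{t:circuit}. The sets $C_1$, $C_2$, $T$, $T'$ and the blocks~\eqref{e:const} and~\eqref{e:add} are plain. By Lemma~\ref{l:cap} with $m=2$, so is $6(T\cap T')+5$. For a block~\eqref{e:rem} we have
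\begin{equation*}
6S=48+P\times\Big(\big(6(T\cap T')+5\big)+7\Big)+6R(J,0).
\end{equation*}
Thus $6S$ is plain for every block $S$. Multiplication by $6$ is injective, so~\eqref{e:out} gives
\begin{equation*}
6E_{\Phi_\kappa}=6C_1\cap6C_2\cap\bigcap_{S\in\mathcal S^+}6S\cap\bigcap_{S\in\mathcal S^-}\overline{6S}.
\end{equation*}
This is an intersection of some number $m\ge2$ of plain sets. By Lemma~\ref{l:cap}, the set $E'=18m\,E_{\Phi_\kappa}+(2m+1)$ is plain. It is non-empty if and only if $\kappa\in W$. Therefore $\{0\}\times E'$ has the required value.

Finally, unfold the circuit into a formula. Only the input gate $\{p^{2\kappa}\}$ in the block of $x_1=\kappa$ depends on $\kappa$. This gate occurs once in the formula, because the right-hand side in Lemma~\ref{l:cap} uses each $A_i$ once.
\end{proof}

\begin{corollary}\label{c:class}
The problem $\MC(\mathcal O)$ is undecidable if and only if $\{\co,+,\times\}\subseteq\mathcal O$. The same holds for its restriction to formulas.
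\end{corollary}
\begin{proof}
If $\mathcal O$ contains the three operations, apply Theorem~\ref{t:plain} to the halting problem. Otherwise, $\MC(\mathcal O)$ is a special case of one of the three decidable problems from~\cite{MW} listed in the introduction.
\end{proof}

We next determine how hard the undecidable cases are. A set $L$ is \emph{truth-table reducible} to the halting problem $H$ if, given $x$, one can compute a propositional formula in statements of the form $\kappa\in H$ that is true exactly if $x\in L$. The upper bound below refines the one in~\cite{GHRTW}.

\begin{theorem}\label{t:degree}
Let $\{\co,+,\times\}\subseteq\mathcal O$. A set is many-one reducible to $\MC(\mathcal O)$ if and only if it is truth-table reducible to $H$. In particular, neither $\MC(\mathcal O)$ nor its complement is recursively enumerable.
\end{theorem}
\begin{proof}
$\Rightarrow$ It suffices to give a truth-table reduction from $\MC(\mathcal O)$ to $H$. Let a circuit with $m$ gates and a number $b$ be given. A \emph{guess} $\beta$ declares each gate empty or non-empty. We define sets $V_\beta(g)$ by evaluating the gates $g$ as usual, with one exception. A multiplication gate receives the element $0$ if and only if the set $V_\beta$ of one predecessor contains $0$ and $\beta$ declares the other predecessor non-empty.

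Whether $n\in V_\beta(g)$ now depends only on $\beta$ and on the elements up to $n$ at the predecessors of $g$. So it is decidable, uniformly in all data. Hence each statement $V_\beta(g)\neq\emptyset$ can be turned effectively into a query to $H$.

Call $\beta$ \emph{consistent} if it declares exactly the gates with $V_\beta(g)\ne\emptyset$ non-empty. By induction along the circuit, the correct guess is consistent, and under any consistent guess all $V_\beta(g)$ are the true values. So $b$ belongs to the output if and only if some consistent $\beta$ has $b\in V_\beta(g)$ at the output gate $g$. This is a computable propositional formula in $m2^m$ queries.

$\Leftarrow$ Represent true by $\{0\}$ and false by $\emptyset$. Theorem~\ref{t:plain} gives a circuit for each statement $\kappa\in H$. The conjunction of truth values $A$ and $B$ is $A+B$, and the negation of $A$ is $\{0\}\times\overline{A+\N}$. So any propositional formula in these statements becomes a circuit over $\{\co,+,\times\}$, and we ask whether its output contains $0$.
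\end{proof}

Finally, we turn to the circuits of Travers~\cite{Travers}. Their inputs are arbitrary integers, and complements are taken in $\Z$. Negative numbers allow a block to replace a marker by one at any other position, which amounts to an unbounded quantifier.

\begin{theorem}\label{t:Z}
The membership problem for circuits over subsets of $\Z$ with the operations $\cup,\cap,\co,+,\times$ is many-one equivalent to the first-order theory of $(\N,+,\cdot)$.
\end{theorem}
\begin{proof}
By induction, we can compute a first-order definition in $(\Z,+,\cdot)$ of the set at each gate. Writing integers as differences of natural numbers turns a membership question into a sentence about $(\N,+,\cdot)$.

For the converse, take a sentence in prenex form. Its quantifier-free part is effectively equivalent to an existentially quantified polynomial equation. Indeed, we push negations to the atoms, replace $F\ne G$ by $\exists u\,(F-G)^2=u+1$, and merge equations by products and sums of squares. After moving negative terms to the other side, Theorem~\ref{t:system} applies. So we may assume that the sentence has the form $\mathsf Q_1x_1\cdots\mathsf Q_kx_k\,\Phi$ for a remainder system $\Phi$.

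Over the integers, we obtain the powers of $p$ from
\begin{equation*}
\Z=\overline{\{0\}\cap\{1\}},\qquad U=\overline{p\Z\cup\{1\}\cup\{-1\}},\qquad P=\overline{U\times\Z}\cap\big((p-1)\Z+1\big).
\end{equation*}
Here $\overline{U\times\Z}$ consists of the numbers $\pm p^b$. The congruence removes the negative ones because $p>3$.

Now carry out the construction of Theorem~\ref{t:circuit} with this $P$, and with $\Z$ in place of $\N$ in $C_2$, $T$ and $T'$. Claims~\ref{cl:codes} to~\ref{cl:rem} remain valid. The sets only grow, so they still contain the intended codes, and the opposite directions never use the sign of a quotient. We thus get circuits for $E_\Phi$ and for the set $C=C_1\cap C_2$ of all codes.

Let $A\subseteq C$ be the set of codes of the tuples in $\N^k$ that satisfy some formula $\varphi$. The corresponding set for $\neg\varphi$ is $C\cap\overline A$. We claim that the set for $\exists x_h\,\varphi$ is
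\begin{equation*}
C\cap\big(A+16^hP+(-16^h)P\big).
\end{equation*}
If $\enc(a)=\enc(a')+16^h(p^u-p^v)$, then Lemma~\ref{l:sep}(b) gives $a_i=a'_i$ for all $i\ne h$. Conversely, two tuples that agree outside coordinate $h$ satisfy this equation with $u=2a_h$ and $v=2a'_h$. This proves the claim.

With these two operations we process the quantifiers from the inside out. The resulting circuit computes $C$ if the sentence is true and $\emptyset$ otherwise. Hence the sentence is true if and only if the output contains $\enc(0,\dots,0)$.
\end{proof}

\end{document}
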